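\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
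\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{An exact formula for ranks of partitions on the whole unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A(x;n)$ be the $n$-th coefficient of the generating function for Dyson's rank at $w=e^{2\pi ix}$. Bringmann found an asymptotic formula for $A(x;n)$ when $x$ is rational with odd denominator, and Sun showed that it becomes an exact formula when the denominator is prime. We show that its terms are values of explicit continuous functions of $x$, and that their sum converges to $A(x;n)$ for every $x$, rational or not. The convergence is uniform in $x$, with a power saving. At $x=0$ the series is Rademacher's series for $p(n)$.
\end{abstract}

\maketitle

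\section{Introduction}

Write $p(n)$ for the number of partitions of a positive integer $n$. Put $e(z)=e^{2\pi iz}$ and $\omega_{d,c}=e^{\pi is(d,c)}$, where $s(d,c)$ is the Dedekind sum. With $d\bar d\equiv1\Mod c$, define
\[
K(m,n;c)=\sum_{d\Mod c^*}\omega_{d,c}\,e\Big(\frac{m\bar d-nd}c\Big),\qquad y_c=\frac{\pi\sqrt{24n-1}}{6c}.
\]
Rademacher \cite{Rad} turned the asymptotic expansion of Hardy and Ramanujan into the convergent series
\begin{equation}\label{eq:Rad}
p(n)=\sum_{c=1}^\infty\frac{4\sqrt3}{24n-1}\,\frac{K(0,n;c)}{\sqrt c}\Big(\cosh y_c-\frac{\sinh y_c}{y_c}\Big).
\end{equation}

The rank of a partition, introduced by Dyson \cite{Dyson} to explain Ramanujan's congruences modulo $5$ and $7$, is its largest part minus its number of parts. Let $N(m,n)$ count the partitions of $n$ with rank $m$. We study
\[
A(x;n)=\sum_{m\in\Z}N(m,n)e(mx),\qquad 0\le x\le1,
\]
which is the coefficient of $q^n$ in the rank generating function $\mathcal R(w;q)$ at $w=e(x)$. Thus $A(0;n)=p(n)$. An exact formula for $A(\frac12;n)$, conjectured by Andrews and Dragonette, was proved by Bringmann and Ono \cite{BO06}, and Sun \cite{Sun3} treated $A(\frac13;n)$.

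We state the results for other denominators in a notation that makes sense for all $x$. Given $c\ge1$, let $j$ be an integer nearest to $cx$ and let $t=cx-j$. For $\rho\in\Z+\frac12$ put
\[
m(j,\rho)=\tfrac32j^2+\rho j\in\Z,\qquad \Delta=\Delta(t,\rho)=36t^2-24\rho t+1 .
\]
Call $\rho$ \emph{admissible} if $|t|<\frac16$, $\rho t>0$ and $\Delta>0$. In that case $\rho t<\frac1{12}$ and $\Delta<1$. For $t\neq0$ define
\begin{equation}\label{eq:T}
T_c(x;n)=\frac{8\sqrt3\,(-1)^j\sin\pi x}{\sqrt{(24n-1)c}}\sum_{\rho\text{ admissible}}\sgn(\rho)\,K(m(j,\rho),n;c)\sinh\big(y_c\sqrt\Delta\big).
\end{equation}
For $t=0$ and $0<x<1$ define
\begin{equation}\label{eq:T0}
T_c(x;n)=\frac{4\sqrt3\,i\,(-1)^j\sin\pi x}{\sqrt{(24n-1)c}}\,\sinh y_c\sum_{d\Mod c^*}\frac{\omega_{d,c}}{\sin(\pi j\bar d/c)}\,e\Big(\frac{\frac32j^2\bar d-nd}c\Big).
\end{equation}
Finally, let $T_c(0;n)=T_c(1;n)$ be the $c$-th term of \eqref{eq:Rad}.

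\begin{theorem}[{\cite[Theorem 1.1]{Bri}}]
If $1\le\ell<u$ are coprime and $u$ is odd, then
\[
A\Big(\frac\ell u;n\Big)=\sum_{c\le\sqrt n}T_c\Big(\frac\ell u;n\Big)+O_{u,\ep}(n^\ep).
\]
\end{theorem}

Bringmann and Ono \cite{BO12} asserted that the complete series should equal $A(\frac\ell u;n)$. Sun confirmed this for prime moduli.

\begin{theorem}[{\cite[Theorem 1.4 and the first remark after it]{Sun}}]\label{thm:Sun}
If $p\ge5$ is prime and $1\le\ell<p$, then
\[
A\Big(\frac\ell p;n\Big)=\sum_{c=1}^\infty T_c\Big(\frac\ell p;n\Big).
\]
\end{theorem}

In the notation of \cite{Sun}, \eqref{eq:T0} is the term containing $B_{\ell,p,c}(-n,0)$, and \eqref{eq:T} collects the terms containing $D_{\ell,p,c}(-n,m_{\ell,p,c,r})$. The dictionary is $d'_c=-\bar d$, $|\rho|=r+\frac12$, $\delta_{\ell,p,c,r}=\Delta/24$, $m_{\ell,p,c,r}=-m(j,\rho)$ and $(-1)^{c\ell+[c\ell]}=(-1)^j\sgn\rho$.

Very recently, Jennings-Shaffer and Uncu \cite[\S8]{JU} gave Rademacher-type formulae, with proofs in outline, for the rank at every modulus and for a fixed value of the rank. All the exact formulae for $A(x;n)$ mentioned so far treat one rational $x$ at a time. They come from a harmonic Maass form whose level grows with the denominator of $x$, and that approach is not available when $x$ is irrational. Our main theorem places no condition on $x$.

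\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that for all $n\ge1$ and $X\ge1$,
\[
\sup_{0\le x\le1}\Big|A(x;n)-\sum_{c\le X}T_c(x;n)\Big|\ll_nX^{-\delta}.
\]
In particular, the exact formula $A(x;n)=\sum_{c=1}^\infty T_c(x;n)$ holds for every $x\in[0,1]$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] Each $T_c$ is continuous in $x$. So \eqref{eq:Rad} and the formulae at roots of unity of every order, odd or even, are values of one uniformly convergent series of continuous functions. We use Theorem~\ref{thm:Sun} only to identify the sum on a dense set.

\item[(2)] The Weil bound just fails to prove convergence. One needs cancellation in a sum over $c$ of Kloosterman sums whose argument depends on the integer nearest to $cx$. We express such sums as integrals over closed unipotent orbits in quotients of $\SO(2,1)$, $\SO(3,1)$ and $\SO(3,2)$. For $\SO(2,1)$ this is the familiar link between quadratic congruences and horocycles; see \cite{MW}. Polynomially effective equidistribution is known for $\SL_2(\mathbb C)$ by Lindenstrauss, Mohammadi and Wang \cite{LMW}, and for products of $\SL_2$ by Lindenstrauss, Mohammadi and Yang \cite{LMY}. These results do not cover $\SO(3,2)$. We prove the estimate that we need in all three cases from expansion in finite groups.

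\item[(3)] Our $\delta$ is very small, and we have not computed it. We do not determine the best exponent or the dependence on $n$.
\end{itemize}
\end{remark}

\section{Ranks in residue classes: corollary of Theorem~\ref{thm:main}}

Let $N(a,b;n)$ count the partitions of $n$ with rank congruent to $a$ modulo $b$. Orthogonality of characters and Theorem~\ref{thm:main} give the following.

\begin{corollary}
Uniformly in $a,m\in\Z$ and $b\ge1$, we have
\begin{align*}
N(a,b;n)&=\sum_{c\le X}\frac1b\sum_{\ell=0}^{b-1}e\Big(-\frac{a\ell}b\Big)T_c\Big(\frac\ell b;n\Big)+O_n(X^{-\delta}),\\
N(m,n)&=\sum_{c\le X}\int_0^1T_c(x;n)e(-mx)\,dx+O_n(X^{-\delta}).
\end{align*}
\end{corollary}

Hence one truncation point, depending only on $n$, yields the rank counts for all moduli after rounding.

The remaining sections proceed in this order. Section~\ref{sec:Kl} collects facts on the terms $T_c$ and on Kloosterman sums. Section~\ref{sec:Weyl} introduces Weyl sums on quadrics and states our estimate for them, Theorem~\ref{thm:Weyl}. We deduce Theorem~\ref{thm:main} from it in Section~\ref{sec:proof}. Theorem~\ref{thm:Weyl} is proved in Section~\ref{sec:sums}, which does not depend on Section~\ref{sec:proof}.

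\section{Kloosterman sums}\label{sec:Kl}

From now on $n$ is fixed. Implied constants may depend on $n$ and $\ep$, except that exponents written $O(1)$ are absolute. Write
\[
24n-1=Nf^2\quad\text{with $N$ squarefree}.
\]
Then $N\equiv23\Mod{24}$, so $N>1$. Let $\sq(b)$ be the largest integer whose square divides $b$. We use the elementary bound
\begin{equation}\label{eq:roots}
\#\{\nu\Mod C:\ \nu^2\equiv b\Mod C\}\ll C^\ep\sq(\gcd(b,C)).
\end{equation}

\subsection{Continuity of the terms}

\begin{lemma}\label{lem:cont}
The function $T_c(\,\cdot\,;n)$ is continuous on $[0,1]$.
\end{lemma}

\begin{proof}
At points with $t\ne0$ this is clear, because a term enters or leaves \eqref{eq:T} only where $\Delta=0$.

Let $t\to0$ from either side with $0<j<c$ fixed, so that $\theta=j\bar d/c\notin\Z$. Let $a_r=\sinh(y_c\sqrt\Delta)$ if $\rho=(r+\frac12)\sgn t$ is admissible, and $a_r=0$ otherwise. Then $a_0$ and $a_1$ tend to $\sinh y_c$, and $\sum_{r\ge0}|a_r-2a_{r+1}+a_{r+2}|\ll|t|^{1/2}$. Two summations by parts give
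\[
\sum_{\rho\text{ admissible}}\sgn(\rho)e(\rho\theta)\sinh\big(y_c\sqrt\Delta\big)\longrightarrow\frac{i\sinh y_c}{2\sin\pi\theta}.
\]
Thus \eqref{eq:T} tends to \eqref{eq:T0}.

As $x\to0^+$ we have $j=0$, and the values of $\Delta$ are spaced by $24cx$. Therefore
\[
\sin(\pi x)\sum_\rho\sinh\big(y_c\sqrt\Delta\big)\longrightarrow\frac\pi{24c}\int_0^1\sinh\big(y_c\sqrt\Delta\big)\,d\Delta=\frac{\cosh y_c-y_c^{-1}\sinh y_c}{2\sqrt{24n-1}},
\]
which gives the $c$-th term of \eqref{eq:Rad}. Finally $K(m(c-j,-\rho),n;c)=(-1)^{c+1}K(m(j,\rho),n;c)$, so \eqref{eq:T} is invariant under $x\mapsto1-x$.
\end{proof}

\subsection{Andersen's formula}

For a prime $p\mid N$ let $\chi_p(C,\nu,C')$ equal $(\frac Cp)$ if $p\nmid C$, and $(\frac{C'}p)$ if $p\mid C$. Multiplying the triple by an integer $b$ multiplies $\chi_p$ by $(\frac bp)$. Define a function of period $24N$ on $\Z^3$ by
\[
\chi_0(C,\nu,C')=\mathbf 1_{24\mid C}\Big(\frac{12}\nu\Big)\prod_{p\mid N}\chi_p(C,\nu,C').
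\]
When $24\mid C$ and $N\mid\nu^2-CC'$, the product is the genus character $\chi_{-N}$ of the binary form $[C/4,\nu,C']$. Andersen's extension of the Selberg--Whiteman formula therefore takes the following form.

\begin{theorem}[{\cite[Theorem 3]{And}}]
There are constants $\kappa_r$ for $r\mid f$, depending only on $n$ and $r$, such that for all $m\in\Z$ and $c\ge1$,
\begin{equation}\label{eq:And}
\frac{K(m,n;c)}{\sqrt c}=\sum_{r\mid(f,c)}\kappa_r\sum_{\substack{\nu\Mod C\\ \nu^2-CC'=-N(24m+1)}}\chi_0(C,\nu,C')\,e\Big(\frac{2f\nu}{rC}\Big),\qquad C=\frac{24c}r.
\end{equation}
Here $C'$ is required to be an integer, and the summand has period $C$ in $\nu$.
\end{theorem}

Let $b=\sq(\gcd(C,N(24m+1)))$. Every $\nu$ in the inner sum is divisible by $b$. The shift $\nu\mapsto\nu+24NC/b$ permutes these $\nu$ and preserves $\chi_0$, so the inner sum vanishes unless $b\mid48Nf$. With \eqref{eq:roots} this gives, uniformly in $m$,
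\begin{equation}\label{eq:Weil}
K(m,n;c)\ll c^{1/2+\ep}.
\end{equation}

\subsection{Sums over progressions}

\begin{lemma}\label{lem:AP}
Let $c=qb$ with $q,b\ge1$, and let $b_q$ be the largest divisor of $b$ composed of primes dividing $6q$. Let $I$ be an interval containing at most $c$ integers, and let $\alpha_0\in\Z$ and $\theta\in\R$. Then
\[
\sum_{\substack{\alpha\in I,\ (\alpha,c)=1\\ \alpha\equiv\alpha_0\Mod q}}\omega_{\bar\alpha,c}\,e\Big(\theta\alpha-\frac{n\bar\alpha}c\Big)\ll c^\ep(b\,b_q)^{1/2}.
\]
\end{lemma}

\begin{proof}
Completing the sum, we may assume that $I$ is a full period and $\theta=m/c$ with $m\in\Z$. Put $c_1=qb_q$ and $c_2=b/b_q$, so that $(24c_1,c_2)=1$. By \cite[(5.2.4)]{Andrews}, $\omega_{d,c}$ is a Dirichlet character modulo a divisor of $4c$, times $e(P(d,\bar d)/24c)$ for an integer polynomial $P$ depending on $c$. By the Chinese remainder theorem the summand factors as $f_1(\alpha\bmod c_1)f_2(\alpha\bmod c_2)$, where $|f_i|=1$ on reduced residues.

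Let $S$ be the sum of $f_2$ over the reduced residues modulo $c_2$. Parseval's identity gives
\[
c_1\varphi(c_1)|S|^2=\sum_{i\Mod{c_1}}|K(m+ic_2,n;c)|^2,
\]
so $S\ll c^\ep c_2^{1/2}$ by \eqref{eq:Weil}. The sum in the lemma is at most $b_q|S|$ in absolute value.
\end{proof}

\section{Weyl sums on quadrics}\label{sec:Weyl}

Let $k\in\{0,1,2\}$. Write vectors of $\R^{k+3}$ as $v=(C,\nu,\bw,C')$ with $\bw\in\R^k$, and put
\[
Q(v)=\nu^2+Q_0(\bw)-CC',\qquad Q_0(\bw)=0,\ \ Nw_1^2,\ \ w_1w_2\quad\text{for }k=0,1,2.
\]
For $k=2$ and $R\ge1$ let $b_R(w_1,w_2)=(Rw_1,w_2/R)$. For $k\le1$ we always take $R=1$ and let $b_R$ be the identity.

We measure rational approximation by
\[
\cZ(x,X,R)=\min_{(q,a)\in\Z^2\setminus\{0\}}\max\big(|q|/R,\ X|qx-a|\big).
\]
The plane lattice $\{(c/X,R(cx-j)):c,j\in\Z\}$ has covolume $R/X$, and its minimum in the sup norm is $R\cZ/X$. Minkowski's theorem gives $\cZ^2\le X/R$. A convex set of area $S$ and diameter $h$ contains at most
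\begin{equation}\label{eq:count}
1+O\Big(\frac XR\Big(S+\frac h\cZ\Big)\Big)
\end{equation}
points of this lattice. This is clear if the points are collinear, and follows from Pick's theorem otherwise.

\begin{theorem}\label{thm:Weyl}
There is an absolute constant $0<\eta<1$ with the following property. Let $2\le Z\le X$ and $\bx\in\R^k$. Let $M\ge1$, $l\ne0$ and $D$ be integers of absolute value at most $Z^\eta$. Let $\chi$ be a function on $\Z^{k+3}$ of period $M$ with $|\chi|\le1$. Let $V$ be a $Z^\eta$-Lipschitz function on $\R^{k+1}$, supported in $[1,2]\times[-Z^\eta,Z^\eta]^k$, with $|V|\le1$. Assume that:
\begin{itemize}
\item[(i)] if $k\ge1$, then $\cZ(x_1,X,R)\ge Z$;
\item[(ii)] if $k=2$, then $R\ge Z$ and $D<0$;
\item[(iii)] if $k\le1$, then $\chi$ has mean zero on every line $v+\Z v_1$ in the quadric $Q=D$, where $v,v_1\in\Z^{k+3}$ and $v_1$ is primitive.
\end{itemize}
Then
\begin{equation}\label{eq:Weyl}
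\sum_{\substack{v\in\Z^{k+3},\ Q(v)=D\\0\le\nu<MC}}\chi(v)\,V\Big(\frac CX,\,b_R(\bw-C\bx)\Big)\,e\Big(\frac{l\nu}{MC}\Big)\ll X^{1+\ep}Z^{-\eta}.
\end{equation}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $x\in(0,1)$ be irrational, let $X$ be large, and let $X<X'\le2X$. With $\eta$ from Theorem~\ref{thm:Weyl}, set
\[
Z_1=X^{\eta/10},\qquad R_0=Z_1^{\eta/10},\qquad Z_2=R_0^{\eta/10},\qquad H=Z_2^{\eta/10}.
\]
For a function $W(c,t,\rho)$ put
\[
\Sigma(W)=\sum_{c\ge1}\sum_{j\in\Z}\sum_{\rho\in\Z+\frac12}(-1)^jW(c,cx-j,\rho)\frac{K(m(j,\rho),n;c)}{\sqrt c}.
\]
Let $W_0=\sgn(\rho)X\sinh(y_c\sqrt\Delta)$ if $X<c\le X'$ and $\rho$ is admissible, and $W_0=0$ otherwise. We use the same definition for real $c$ and $\rho$. Note that $W_0\ll\sqrt\Delta\le1$. Our goal is
\begin{equation}\label{eq:goal}
\sin(\pi x)\,\Sigma(W_0)\ll X^{1+\ep}H^{-1/2}.
\end{equation}

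\subsection{Splitting the sum}

If $c\mid j$, then $\sin\pi x\le\pi|t|/c$, and there are $O(1/|t|)$ admissible $\rho$. By \eqref{eq:Weil} these terms contribute $O(X^\ep)$ to \eqref{eq:goal}, even in absolute value. We may therefore keep or omit them in each piece below.

Fix a smooth nondecreasing function $\psi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $W_1=W_0\,\psi(H\Delta)$. If $c\nmid j$, then $K(m(j,\rho),n;c)$ has period $c/(c,j)$ and mean zero as a function of $\rho$. The total variation of $W_0-W_1$ in $\rho$ is $O(H^{-1/2})$. By partial summation and \eqref{eq:Weil}, the terms of $\Sigma(W_0-W_1)$ with $c\nmid j$ contribute
\begin{equation}\label{eq:edge}
\ll X^\ep H^{-1/2}\sum_{X<c\le2X}\min\Big(\frac1{|t|},\frac c{(c,j)}\Big)\ll X^{1+2\ep}H^{-1/2}.
\end{equation}
For the last step, consider the pairs $(c,j)$ for which the minimum is at least $Y$. If they are all proportional, they are multiples of a primitive vector with first coordinate at least $Y$. If not, the region $|c|\le2X$, $|t|\le1/Y$ contains two independent lattice vectors. In both cases there are $O(X/Y)$ pairs.

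We split $W_1$ into $W_1\cdot(1-\psi(|\rho|/R_0))$, which is supported on $|\rho|\le2R_0$, and the pieces
\[
W_R=W_1\cdot\big(\psi(|\rho|/R)-\psi(|\rho|/2R)\big),\qquad R=R_0,2R_0,4R_0,\dots.
\]
On the support of $W_R$ we have $R\le|\rho|\le4R$ and $|t|\le1/R$.

\subsection{Large $\rho$, with $x$ close to a rational number}

\begin{lemma}\label{lem:major}
If $R\ge R_0$ and $\cZ(x,X,R)\le Z_2$, then the terms of $\Sigma(W_R)$ with $c\nmid j$ contribute $O(X^{1+\ep}Z_2^2H^7R^{-1/2})$.
\end{lemma}

\begin{proof}
Choose coprime $a,q$ with $1\le q\le RZ_2$ and $|qx-a|\le Z_2/X$. Open the Kloosterman sum, with $\alpha=\bar d\in[0,c)$, and apply Poisson summation in $\rho$. Let $\mu$ be the dual variable and put $\lambda=j\alpha-\mu c$, which is nonzero. We have
\[
e\Big(\frac{3j^2\alpha}{2c}\Big)=(-1)^{j\mu}e\Big(\frac{3\lambda x}2-\frac{3\lambda t}{2c}\Big),
\]
so the sum becomes
\begin{equation}\label{eq:Poisson}
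\sum_{c,j,\alpha,\mu}\frac{(-1)^{j+\mu+j\mu}}{\sqrt c}\,\omega_{d,c}\,e\Big(\frac{3\lambda x}2-\frac{nd}c\Big)\int_\R W_R(c,t,\rho)\,e\Big(\frac{(\rho-\frac32t)\lambda}c\Big)d\rho .
\end{equation}
Put $\Lambda=XH^2/R\le X$. Since $\partial_\rho^iW_R\ll_i(H/R)^i$, repeated integration by parts shows that the terms with $|\lambda|>\Lambda$ contribute $O(1/R)$. We keep $0<|\lambda|\le\Lambda$, a condition that already implies $c\nmid j$. In particular we may assume $\Lambda\ge1$.

Put $h'=a\alpha-q\mu$ and $h=ac-qj$. Then
\[
qt=h+c(qx-a),\qquad h'c-h\alpha=q\lambda .
\]
Hence $h\ll Z_2$, $h'\ll Z_2H^2$ and $(h',h)\ne(0,0)$. Fix $h',h,\lambda$ and $\rho$. Write $(h',h)=h_0(p_1,p_2)$ with $\gcd(p_1,p_2)=1$ and $h_0\lambda>0$. Choose $\gamma_0\in\SL_2(\Z)$ with bottom row $(-p_2,p_1)$, and set
\[
\gamma=\begin{pmatrix}\alpha&*\\c&d\end{pmatrix}\in\SL_2(\Z),\qquad \gamma_0\gamma=\begin{pmatrix}\alpha^*&*\\c^*&d^*\end{pmatrix}.
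\]
Then $c^*=qb$ with $b=\lambda/h_0$ is fixed, and $(\alpha,c)$ is an affine function of $\alpha^*$ with slope $(p_1,p_2)$. The numbers $\mu$ and $j$ are integers exactly when $a(\alpha^*,c^*)\equiv(h_0,0)\Mod q$. So $b$ is a positive integer and $\alpha^*$ lies in one class modulo $q$.

The conditions $0\le\alpha<c$, $X<c\le X'$ and $0<\rho t<\frac1{12}$ confine $\alpha^*$ to an interval, and we claim that its length is $O(q\Lambda)$. If $h=0$, then $c=c^*\le q\Lambda$. If $h\neq0$, it suffices to show that $c$ lies in an interval of length $O(Xq/R)$. This is trivial for $q\ge R/2$. For $q<R/2$ it follows from $|h+c(qx-a)|\le q/R$, which forces $|qx-a|\ge1/(4X)$.

By Rademacher's cocycle relation \cite[Chapter 4]{RG}, the values of $(\alpha+d)/c-12s(d,c)$ at $\gamma$ and at $\gamma_0\gamma$ differ by a number depending only on $\gamma_0$, because $c,c^*>0$. Also $d^*/c^*-d/c=p_2/(cc^*)$. Therefore, for a constant $\zeta$ of modulus one,
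\[
\omega_{d,c}\,e\Big(-\frac{nd}c\Big)=\zeta\,\omega_{d^*,c^*}\,e\Big(-\frac{nd^*}{c^*}-\frac{\alpha^*}{24c^*}\Big)\,e\Big(\frac\alpha{24c}+\Big(n-\frac1{24}\Big)\frac{p_2}{cc^*}\Big).
\]
As functions of $\alpha^*$, the last factor and $(X/c)^{1/2}W_R$ have variation $O(1)$. The phase $(\rho-\frac32t)\lambda/c$ is monotone and $O(H^2)$. The sign in \eqref{eq:Poisson} has period $2q$, so on our progression it is a bounded combination of $1$ and $e(\alpha^*/2q)$.

Cut the interval into $O(\Lambda/b)$ pieces of length at most $c^*$, and apply partial summation and Lemma~\ref{lem:AP}. We have $\sum_{b\le\Lambda}(b_q/b)^{1/2}\ll q^\ep\Lambda^{1/2}$. Summing over $b$ and $(h',h)$ and integrating over $\rho$, we obtain the bound
\[
X^{-1/2+\ep}\cdot H^2\Lambda^{3/2}\cdot Z_2^2H^2\cdot R=X^{1+\ep}Z_2^2H^7R^{-1/2}.\qedhere
\]
\end{proof}

Summed over $R$, these pieces contribute $O(X^{1+\ep}R_0^{-1/5})$.

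\subsection{The remaining ranges}

In each remaining case we first smooth the jumps of the weight at $c=X$, $c=X'$ and $t=0$, and estimate the error by \eqref{eq:Weil}. There is no jump at $|t|=\frac16$, where $\Delta\le0$. We then insert \eqref{eq:And}, fix $r\mid f$, and apply Theorem~\ref{thm:Weyl} with $24X/r$ in place of $X$. Multiplying $x$ and $X$ by fixed positive rational numbers changes $\cZ$ by a bounded factor. The sum over $0\le\nu<MC$ in \eqref{eq:Weyl} will always be a positive integer multiple of the sum that we need.

\subsubsection{Large $\rho$, with $\cZ(x,X,R)>Z_2$}
Here $R\le X$, so there are $O(\log X)$ such $R$. Smooth $W_R$ at scale $1/H$ in the variables $c/X$ and $Rt$. By \eqref{eq:count} this affects $O(X/(RH))$ pairs $(c,j)$, so it costs $O(X^{1+\ep}/H)$. The new weight is $O(H)$-Lipschitz in $(c/X,Rt,\rho/R)$.

We have $24m(j,\rho)+1=1+12j(3j+2\rho)$. Take $k=2$ and
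\[
\bw=\big(j,\ 12N(3j+2\rho)\big),\qquad \bx=\frac{rx}{24}\,(1,36N).
\]
The equation in \eqref{eq:And} becomes $Q(v)=-N$, and
\[
b_R(\bw-C\bx)=\big(-Rt,\ 12N(2\rho-3t)/R\big).
\]
Let $\chi=(-1)^{w_1}\chi_0$ when $w_2\equiv12N(3w_1+1)\Mod{24N}$, and $\chi=0$ otherwise. Theorem~\ref{thm:Weyl} applies with $M=24N$, $l=2fM/r$ and $Z\asymp Z_2$. It gives $\Sigma(W_R)\ll X^{1+\ep}/H$.

\subsubsection{Small $\rho$, with $\cZ(x,X,1)>Z_1$}
Fix $\rho$ with $|\rho|\le2R_0$. Smooth at scale $R_0^{-2}$ in $c/X$ and $t$. By \eqref{eq:count} this costs $O(X^{1+\ep}R_0^{-2})$, and the new weight is $O(R_0^2)$-Lipschitz. Take $k=1$ and
\[
w_1=6j+2\rho,\qquad x_1=rx/4,\qquad D=N(4\rho^2-1).
\]
The equation in \eqref{eq:And} becomes $Q(v)=D$, and $w_1-Cx_1=2\rho-6t$. Let $\chi=(-1)^j\chi_0$ when $w_1\equiv2\rho\Mod6$, and $\chi=0$ otherwise.

To check (iii), let $v+\Z v_1$ lie in the quadric and choose a prime $p\mid N$. Let $\pi$ denote reduction of $(C,\nu,C')$ modulo $p$. Since $Q(v_1)=0$, $p^2\nmid N$ and $v_1$ is primitive, we have $\pi(v_1)\ne0$. Since $p\mid D$, the vectors $\pi(v)$ and $\pi(v_1)$ span a totally isotropic subspace for $\nu^2-CC'$, and such a subspace has dimension at most one. So $\pi(v+\tau v_1)=(\tau-\tau_0)\pi(v_1)$ for some $\tau_0$, and $\chi_p$ is a constant multiple of $(\frac{\tau-\tau_0}p)$ on the line. The other factors of $\chi$ have period prime to $p$. Hence $\chi$ has mean zero on the line.

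Apply Theorem~\ref{thm:Weyl} with $Z\asymp Z_1$ and $M,l$ as before. After summing over $\rho$ the total is $O(X^{1+\ep}/R_0)$.

\subsubsection{Small $\rho$, with $\cZ(x,X,1)\le Z_1$}
Choose $1\le q\le Z_1$ and $a$ with $|qx-a|\le Z_1/X$. Then $h=ac-qj\ll Z_1$. Fix $\rho$ and $h$. Now $t=(h+c(qx-a))/q$, so the weight is a function of $c$ alone. Smooth it at scale $Z_1^{-3}$ in $c/X$. This costs $O(X^{1+\ep}Z_1^{-3})$ and makes it $O(Z_1^3)$-Lipschitz.

In the notation of the previous case, fixing $h$ means restricting to the hyperplane $w_1=\theta C+w_0$, where $\theta=ar/(4q)$ and $w_0=2\rho-6h/q$. On it we use the integer coordinates
\[
C,\qquad\tilde\nu=4q\nu,\qquad\tilde C'=16q^2(C'-N\theta^2C-2N\theta w_0).
\]
The quadric becomes $\tilde\nu^2-C\tilde C'=16q^2(D-Nw_0^2)$, and the right side is an integer of size $O(Z_1^2R_0^2)$. Transfer $\chi$ to these coordinates, giving it the value $0$ at points whose preimage is not integral. The new function has period $M=384Nq^2$, and it inherits (iii) from the previous case.

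Apply Theorem~\ref{thm:Weyl} with $k=0$, $l=fM/(2qr)$ and $Z=24X/r$. There are $O(R_0Z_1)$ pairs $(\rho,h)$, so the total is $O(X^{1+\ep}/Z_1)$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Together, \eqref{eq:edge}, Lemma~\ref{lem:major} and the three cases above prove \eqref{eq:goal}. With $\delta=\frac13(\eta/10)^4$ it follows that
\[
\sum_{X<c\le X'}T_c(x;n)\ll X^{-\delta}\qquad(X<X'\le2X)
\]
uniformly for irrational $x$. By Lemma~\ref{lem:cont} the same bound holds on all of $[0,1]$. Thus $\sum_cT_c(x;n)$ converges uniformly to a continuous function, with tails $O(X^{-\delta})$. By Theorem~\ref{thm:Sun} this function agrees with the trigonometric polynomial $A(x;n)$ at the points $\ell/p$, which are dense. So the two agree everywhere.
\end{proof}

\section{Sums of Weyl sums}\label{sec:sums}

It remains to prove Theorem~\ref{thm:Weyl}. In this section $d=k+3$ and $G=\SO(Q,\R)$, and $\langle\cdot,\cdot\rangle$ is the symmetric bilinear form with $\langle v,v\rangle=Q(v)$. We use the sup norm on $\R^d$ and the associated operator norm, and write $C(v),\nu(v),C'(v)$ for coordinates. For $y\in G$ we have $\|y^{-1}\|\ll\|y\|$. Let $\lambda_1(y)\le\lambda_2(y)\le\cdots$ be the successive minima of $y\Z^d$.

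Write $\mathbf z=(\nu,\bw)$. For $X>0$ and $\mathbf s\in\R^{k+1}$ define elements of $G$ by
\[
a(X)v=(C/X,\ \mathbf z,\ XC'),\qquad u(\mathbf s)v=\big(C,\ \mathbf z-C\mathbf s,\ C'-2\langle\mathbf z,\mathbf s\rangle+C\langle\mathbf s,\mathbf s\rangle\big).
\]
For real $\sigma$ we write $u(\sigma)=u(\sigma,\mathbf 0)=\exp(\sigma\fn)$. Then $a(X)u(\sigma)=u(X\sigma)a(X)$. Conjugation by $u(\sigma)$ has degree $4$ in $\sigma$ on all matrices, and degree $2$ on $\mathfrak{so}(Q)\cong\wedge^2\R^d$.

We regard $b_R$ as an element of $G$ acting on $\bw$ only. Call $g=a(X)b_Ru(0,\bx)$ \emph{$Z$-generic} if $\|gv\|\ge Z$ for all nonzero $v\in\Z^d$ with $C(v)=\nu(v)=0$. In that case $a(1/Y)g$ is $(Z/Y)$-generic for $Y\ge1$. The main step is the following estimate.

\begin{proposition}\label{prop:orbit}
There is an absolute constant $\eta_1>0$ with the following property. Let $g$ be $Z$-generic, let $M$ be even, and let $1\le M,|l|\le Z^{\eta_1}$. Let $F$ be a function on $G$ such that $|F|\le1$ and $|F(hy)-F(y)|\le\|h-1\|$. Suppose that $F(y\gamma)=F(y)$ for all $\gamma\in\SO(Q,\Z)$ with $\gamma\equiv1\Mod M$. Then
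\[
\frac1M\int_0^MF(gu(\sigma))\,e\Big(\frac{l\sigma}M\Big)d\sigma\ll Z^{-\eta_1}.
\]
\end{proposition}

We will show that, for a suitable prime $p$, the integer matrix that reduces $gu(\sigma)$ is nearly uniform modulo $p^2$, even when the reduced point is approximately known. The autocorrelation of $F(gu(\sigma))$ at the shift $Mb/p$ then depends essentially only on $(\frac bp)$. This rules out a large Fourier coefficient.

\subsection{Short vectors along the orbit}

We use the following case of a theorem of Kleinbock and Margulis \cite[Theorem 5.2]{KM}. There is an absolute constant $0<\kappa_0<1$ with this property. Let $I$ be a bounded interval and $0<\beta_0\le1/d$. Suppose that for each primitive sublattice $S\subset\Z^d$, the covolume of $gu(\sigma)S$ is at least $\beta_0$ somewhere on $I$. Then
\begin{equation}\label{eq:KM}
|\{\sigma\in I:\lambda_1(gu(\sigma))<\beta\}|\ll(\beta/\beta_0)^{\kappa_0}|I|.
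\end{equation}
Call $y\in G$ \emph{$E$-regular} if $|C(yv)|\ge E^{-64}$ for all nonzero $v\in\Z^d$ with $\|yv\|\le E$. The second part of the next lemma is an instance of the linearization method of Dani and Margulis \cite{DM}.

\begin{lemma}\label{lem:regular}
Let $g$ be $Z$-generic with $Z\ge1$.
\begin{itemize}
\item[(1)] The set of $\sigma\in[0,1]$ with $\lambda_1(gu(\sigma))<\beta$ has measure $O(\beta^{\kappa_0})$.
\item[(2)] Let $2\le E\le Z^{1/64}$. For $\sigma\in[0,1]$ outside a set of measure $O(E^{-\kappa_0})$, the element $hgu(\sigma)$ is $E$-regular whenever $\|h-1\|\le E^{-66}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The lattice $gu(\sigma)\Z^d$ has period $1$ in $\sigma$, so we may apply \eqref{eq:KM} on an arbitrarily long interval. Only finitely many $S$ have covolume less than $1$ at $\sigma=0$, and the covolume is unbounded in $\sigma$ unless $\R S$ is $\fn$-invariant. It therefore suffices to show that $gS$ has covolume $\gg1$ for invariant $S$.

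Passing to the $Q$-orthogonal complement changes the covolume by a bounded factor, so we may assume that $S$ has rank at most $2$. Then $\fn^2S=0$, which means that $C$ vanishes on $S$. A nonzero $v\in S$ has either $|\nu(gv)|=|\nu(v)|\ge1$ or $\|gv\|\ge Z$. Minkowski's theorem gives the claim.

(2) The element $g'=a(E^{-64})g$ is $1$-generic. By (1) we may discard those $\sigma$ with $\lambda_1(g'u(\sigma))<1/E$. If the conclusion fails at $\sigma$, there is $v\ne0$ with $\|gu(\sigma)v\|\le2E$ and $|C(gu(\sigma)v)|\le2E^{-64}$. As $2E<Z$, the coordinates $C(v)$ and $\nu(v)$ are not both zero. So $P_v(s)=C'(g'u(s)v)$ is a nonconstant polynomial of degree at most $2$, and $|P_v(\sigma)|\le2E^{-63}$.

Let $I$ be the component of $\{s:|P_v(s)|\le1\}$ containing $\sigma$. The part of $I$ where $|P_v|\le2E^{-63}$ has measure $O(E^{-63/2}|I|)$. The coordinates $C\ll1$ and $\bw\ll E$ of $g'u(s)v$ do not depend on $s$, and $Q(v)\ll E^2$. Hence $\|g'u(s)v\|\ll E$ throughout $I$. Since $\lambda_1(g'u(\sigma))\ge1/E$, \eqref{eq:KM} shows that $\lambda_1(g'u(s))\gg E^{-d}$ on half of $I$. A lattice with such a minimum has $O(E^{30})$ vectors of length $O(E)$. Thus $\sum|I|\ll E^{30}$, where the sum is over the pairs $(v,I)$ modulo the action of $u(\Z)$. The exceptional set has measure $O(E^{-\kappa_0}+E^{-3/2})$.
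\end{proof}

\subsection{Generation modulo primes}

Let $\Gamma$ be the subgroup of $\SO(Q,\Z)$ generated by all squares. It has finite index, because $\SO(Q,\Z)$ is finitely generated. Let $P$ be a large integer. Let $\cP$ be the set of primes in $(P,2P]$, restricted when $k=1$ to those with $(\frac{-N}p)=-1$. For $p\in\cP$ let $\Omega_p$ be the kernel of the spinor norm on $\SO(Q,\F_p)$. It contains the reduction of $\Gamma$. For $k=0,1,2$ it is the simple group $\PSL_2(p)$, $\PSL_2(p^2)$, $\PSp_4(p)$ respectively.

We need one consequence of the subgroup lists of Dickson and Mitchell; see \cite[Chapter 8]{BHR}. There is an absolute constant $b_0$ such that a proper subgroup of $\Omega_p$ acting absolutely irreducibly on $\F_p^d$ either has order at most $b_0$, or, with $d=5$, lies in a copy of $\PSL_2(p)$ acting by the fourth symmetric power. In the latter case each element $\gamma$ has eigenvalues $1,\theta^{\pm1},\theta^{\pm2}$ for some $\theta$. So $\tau_1=\tr\gamma$ and $\tau_2=\tr\wedge^2\gamma$ satisfy
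\begin{equation}\label{eq:Sym4}
\tau_2^2+\tau_1\tau_2-\tau_1^2-\tau_1^3=0.
\end{equation}

\begin{lemma}\label{lem:generate}
The following holds for a sufficiently large absolute integer $A\ge67^2$ and all large $P$. Let $E_0\ge P$ and $E_j=E_0^{A^j}$. Let $g_0,\dots,g_{100}\in G$ have norm at most $P$, and let each of them be $E_j^{\sqrt A}$-regular for all $0\le j\le100$. Suppose that
\[
\gamma_j=g_j^{-1}u(t_j)g_0\in\Gamma,\qquad E_j^{1/2}\le|t_j|\le E_j\qquad(1\le j\le100).
\]
Then $\gamma_1,\dots,\gamma_{100}$ generate $\Omega_p$ for all but $O(\log E_{100}/\log P)$ primes $p\in\cP$.
\end{lemma}

\begin{proof}
Let $\cA_j$ be the unital $\Q$-algebra generated by $\gamma_1,\dots,\gamma_j$. Its dimension is at most $25$, so $\cA:=\cA_j=\cA_{j+4}$ for some $j\le96$. Call an object \emph{small} if its entries are at most $E_j^{O(1)}$, with exponent independent of $A$. The algebra $\cA$ has a basis of words of length less than $25$ in $\gamma_1,\dots,\gamma_j$, and these are small. A rational subspace defined by small integer equations has a small integer basis. Put $t=t_{j+1}$, so that $|t|\ge E_j^{A/2}$.

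\emph{Step 1. No small nonzero $v\in\Z^d$ lies in a proper $\cA$-invariant subspace.} Otherwise some small nonzero $w\in\Z^d$ is orthogonal to $\cA v$. Then
\[
0=\langle w,\gamma_{j+1}v\rangle=\langle g_{j+1}w,u(t)g_0v\rangle=-\tfrac12t^2\,C(g_{j+1}w)\,C(g_0v)+O\big(|t|E_j^{O(1)}\big).
\]
Regularity gives $|t|\le E_j^{128\sqrt A+O(1)}$, which is false for large $A$.

\emph{Step 2. $\cA$ is the full matrix algebra.} The radical of $\cA$ is the kernel of the trace form. If it were nonzero, it would contain a small nonzero integer matrix, and a column of that matrix would contradict Step 1. So $\cA$ is semisimple. By the double centralizer theorem, it suffices to show that a small integer matrix $Y$ commuting with $\cA$ is scalar.

The polynomial $u(s)g_0Yg_0^{-1}u(-s)$ has degree at most $4$. It is small at $s=0$ and at $s=t_i$ for $j<i\le j+4$, where it equals $g_iYg_i^{-1}$. By Lagrange interpolation its derivative at $0$ is $O(E_j^{O(1)}/|t|)$. Hence $g_0Yg_0^{-1}$ is within $E_j^{O(1)}/|t|$ of a matrix commuting with $\fn$. Since $\fn$ has one Jordan block of size $3$ and all others of size $1$, such a matrix has an eigenvalue of multiplicity at least $3$.

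Let $\phi$ be the characteristic polynomial of $Y$. It follows that the resultant of $\phi$ and $\phi'+z\phi''$, an element of $\Z[z]$, has all coefficients less than $1$ in absolute value. So it vanishes, and $\phi$ has a root of multiplicity at least $3$. As $d\le5$, this root is an integer. Its eigenspace is $\cA$-invariant and contains a small nonzero integer vector. By Step 1, $Y$ is scalar.

\emph{Step 3. Reduction modulo $p$.} The $d^2$ basis words, viewed as vectors, have a nonzero determinant $D_1$. Since they form a small basis, one of them, say $\gamma'$, is such that $\gamma=\gamma_{j+1}\gamma'$ satisfies $|\tr\gamma|\ge t^2E_j^{-O(1)}$. On the other hand $|\tr\wedge^2\gamma|\le t^2E_j^{O(1)}$. So the left side $D_2$ of \eqref{eq:Sym4} is nonzero for this $\gamma$. Also $\gamma$ has infinite order, so $\gamma^{b_0!}-1$ has a nonzero entry $D_3$. By the subgroup lists, the $\gamma_i$ generate $\Omega_p$ whenever $p\nmid D_1D_2D_3$. Finally $|D_1D_2D_3|\le E_{100}^{O(1)}$.
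\end{proof}

\subsection{Expansion modulo $p^2$}

Let $\cK_p$ be the preimage of $\Omega_p$ in $\SO(Q,\Z/p^2\Z)$, so $|\cK_p|\le p^{20}$. The kernel of $\cK_p\to\Omega_p$ is $\fg=\mathfrak{so}(Q,\F_p)$. It is a nontrivial irreducible $\F_p[\Omega_p]$-module of dimension at most $10$.

\begin{lemma}\label{lem:lift}
If a symmetric set $\cH\subset\cK_p$ contains $1$ and maps onto $\Omega_p$, then $\cH^{101}=\cK_p$.
\end{lemma}

\begin{proof}
On $\fg$ we have $\sum_{i=0}^{p-1}\Ad u(i)=(\Ad u(1)-1)^{p-1}=0$. So every lift of $u(1)\in\Omega_p$ has $p$-th power $u(p)\ne1$, and the extension does not split. If $\cH^3\cap\fg$ were trivial, $\cH$ would be a complement to $\fg$. Hence $\cH^5$ contains a nonzero orbit in $\fg$, and this orbit contains some $Y$ with $[\fn,Y]\ne0$. Since $\Ad u(s)Y-\Ad u(-s)Y=2s[\fn,Y]$, the set $\cH^{10}$ contains a line of $\fg$ and all its conjugates. At most ten of these lines span $\fg$.
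\end{proof}

The next lemma follows the argument of Bourgain and Gamburd \cite{BG}. It uses two known results.
\begin{itemize}
\item[(a)] \cite[Lemma 1.4.1]{Tao} Let $K\ge2$, and let $\mu$ be a symmetric probability measure on a finite group with $\|\mu*\mu\|_2\ge\|\mu\|_2/K$. Then there are a $K^{O(1)}$-approximate subgroup $\cH$ and an element $z$ with $|\cH|\le K^{O(1)}\|\mu\|_2^{-2}$ and $\mu(z\cH)\ge K^{-O(1)}$.
\item[(b)] (\cite[Theorem 2]{PS}; see also \cite{Hel,BGT}.) There is an absolute $\ep_0>0$ such that every generating set $\cH$ of $\Omega_p$ satisfies $|\cH^3|\ge|\cH|^{1+\ep_0}$ or $\cH^3=\Omega_p$.
\end{itemize}

\begin{lemma}\label{lem:gap}
For each $\kappa>0$ there is $\kappa'>0$, depending only on $\kappa$, such that the following holds for large $P$ and $p\in\cP$. Let $\mu$ be a probability measure on $\cK_p$ whose image in $\Omega_p$ gives mass at most $p^{-\kappa}$ to each coset of a proper subgroup. Then convolution by $\mu$ has norm at most $p^{-\kappa'}$ on the functions of mean zero in $\ell^2(\cK_p)$.
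\end{lemma}

\begin{proof}
Nontrivial irreducible representations of $\cK_p$ have dimension at least $(p-1)/2$. For those that factor through $\Omega_p$ this is Frobenius's bound for a subgroup $\PSL_2(p)$. The others contain a nontrivial orbit of characters of $\fg$. Such an orbit has size at least $p$, since $\Omega_p$ is generated by elements of order $p$.

Let $\mu_i=(\check\mu*\mu)^{*2^i}$, where $\check\mu(z)=\mu(z^{-1})$. Each $\mu_i$ satisfies the hypothesis on cosets. Let $\beta>0$ be small in terms of $\kappa$. Since $p^{-10}\le\|\mu_i\|_2\le1$, there is $i\le10/\beta$ with $\|\mu_{i+1}\|_2\ge p^{-\beta}\|\mu_i\|_2$.

Suppose that the lemma fails, with $\kappa'$ small in terms of $\beta$. Counting eigenvalues with multiplicity gives $|\cK_p|\,\|\mu_i\|_2^2\ge p^{1/2}$. By (a) there is a $p^{O(\beta)}$-approximate subgroup $\cH$ with
\[
|\cH|\le p^{O(\beta)-1/2}|\cK_p|,\qquad\mu_i(z\cH)\ge p^{-O(\beta)}.
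\]
By the hypothesis on cosets, the image of $\cH$ generates $\Omega_p$ and has at least $p^{\kappa-O(\beta)}$ elements. By (b), $\cH^3$ maps onto $\Omega_p$. Lemma~\ref{lem:lift} now gives $|\cK_p|=|\cH^{303}|\le p^{O(\beta)}|\cH|$, a contradiction.
\end{proof}

Let $\Gamma(M)=\{\gamma\in\Gamma:\gamma\equiv1\Mod M\}$, where $M\le P$ is even. This group contains $u(M\Z^{k+1})$ and its conjugate under the swap of $C$ and $C'$. These reduce to the unipotent radicals of two opposite parabolic subgroups, which generate $\Omega_p$. By Lemma~\ref{lem:lift},
\begin{equation}\label{eq:onto}
\Gamma(M)/\Gamma(Mp^2)\cong\cK_p .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:orbit}}

Below we create independent factors by conditioning, in the spirit of the decoupling of Bourgain, Kontorovich and Magee \cite[Appendix]{MOW}. Discarding the few primes that divide a given nonzero integer is a device used by Breuillard and Gamburd \cite{BrG}.

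Put $\kappa=\kappa_0/202$, take $\kappa'$ from Lemma~\ref{lem:gap}, and let $L=\lceil11/\kappa'\rceil$. For $0\le i\le L+1$ put
\[
B_i=P^{A^{101(L+1-i)}},
\]
where $P$ is the largest integer for which $B_0\le Z$. Thus $P$ is comparable to a fixed power of $Z$. We may assume that $Z$ is large and, taking $\eta_1$ small, that $M,|l|\le P$. For $0\le i\le L$ put $Y_i=B_{i+1}\cdots B_L\le Z^{1/2}$, so $Y_L=1$.

\emph{Step 1. A rounded random walk.} Let $\sigma_0\in[0,M]$ and $s_1,\dots,s_L\in[0,1]$ be independent and uniform. With $g=a(X)b_Ru(0,\bx)$, set
\[
\sigma_i=\sigma_{i-1}+Y_{i-1}s_i/X,\qquad\xi_i=a(1/Y_i)\,g\,u(\sigma_i).
\]
Then $\xi_i=a(B_i)u(s_i)\xi_{i-1}$. Each $\sigma_i$ is uniform modulo $M$, so Lemma~\ref{lem:regular} applies to $\xi_i$ with $Z^{1/2}$ in place of $Z$.

By reduction theory \cite{Borel} there is a measurable decomposition $y=y^*\gamma(y)$ of the elements of $G$, with $\gamma(y)\in\Gamma$ and $\|y^*\|\ll1/\lambda_1(y)$. For $0\le i\le L$ fix a measurable rounding map on $\{y\in G:\|y\|\le P\}$. It takes at most $B_{i+1}^{O(1)}$ values in $G$, and it sends $y$ to a point $z$ with $\|zy^{-1}-1\|\le B_{i+1}^{-3}$.

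Start from $y_0=\xi_0$. Given $y_i$, stop if $\|y_i^*\|>P$. Otherwise put $\gamma_i=\gamma(y_i)$, let $z_i$ be the rounding of $y_i^*$, and, if $i<L$, let $y_{i+1}=a(B_{i+1})u(s_{i+1})z_i$. Conjugation by $a(B)u(s)$ enlarges norms by a factor $O(B^2)$. By induction,
\begin{equation}\label{eq:shadow}
y_i\gamma_{i-1}\cdots\gamma_0=\big(1+O(B_i^{-1})\big)\xi_i,\qquad z_i\gamma_i\cdots\gamma_0=\big(1+O(B_{i+1}^{-3})\big)\xi_i .
\end{equation}
By Lemma~\ref{lem:regular}(1), the walk stops with probability $O(P^{-\kappa_0})$.

\emph{Step 2. Choice of the prime.} Fix $1\le i\le L$. Given $z_{i-1}$, partition the values of $s_i$ at which the walk does not stop according to the value of $(z_i,\gamma_i\bmod M)$. We call the parts \emph{atoms}. There are at most $B_{i+1}^{O(1)}$ of them. Call an atom $S$ \emph{bad for $p$} if it has a subset $S'$, with $|S'|>p^{-\kappa}|S|$, on which $\gamma_i\bmod p$ lies in one right coset of a proper subgroup of $\Omega_p$. Fix one such $S'$ in each bad atom. Let $\pi_{i,p}$ be the probability that the walk reaches step $i$ and $s_i$ lies in one of the sets $S'$.

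Put $E_j=B_{i+1}^{A^j}$, so that $E_{101}=B_i$. Let $s^{(0)}=s_i$ lie in the atom $S$. For $1\le j\le100$, divide $[0,1]$ into intervals of length $E_j/B_i$, and let $I_j$ be the one containing $s^{(0)}$. Choose $s^{(j)}$ uniformly in $S\cap I_j$, independently for different $j$. For each $j$, the event that $s^{(0)}\in S'$ and $|S'\cap I_j|<\frac1{200}\pi_{i,p}|S\cap I_j|$ has probability at most $\frac1{200}\pi_{i,p}$. So all the $s^{(j)}$ lie in $S'$ with probability $\gg\pi_{i,p}^{101}$.

Let $y^{(j)}=a(B_i)u(s^{(j)})z_{i-1}$, $g_j=(y^{(j)})^*$ and $t_j=B_i(s^{(j)}-s^{(0)})$. Then
\[
g_j^{-1}u(t_j)g_0=\gamma(y^{(j)})\,\gamma(y^{(0)})^{-1}.
\]
If all the $s^{(j)}$ lie in $S'$, these elements do not generate $\Omega_p$.

On the other hand, the probability that the walk survives step $i$ and the hypotheses of Lemma~\ref{lem:generate} fail is $O(P^{-\kappa_0})$. Indeed, on the event of survival each $y^{(j)}$ has the same law as $y_i$, so \eqref{eq:shadow} and Lemma~\ref{lem:regular}(2) give the regularity. We always have $|t_j|\le E_j$. Summing over atoms and intervals shows that $|t_j|<E_j^{1/2}$ has probability at most $E_0^{O(1)}E_j^{-1/2}$, which is at most $1/P$ if $A$ is large enough.

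We conclude that $\sum_{p\in\cP}\sum_i\pi_{i,p}^{101}\ll|\cP|P^{-\kappa_0}+1$. Since $|\cP|\gg P/\log P$, there is a prime $p\in\cP$ with $\pi_{i,p}\ll P^{-2\kappa}$ for all $i$. We fix this prime. With probability $1-O(P^{-\kappa})$, the walk does not stop and meets no atom that is bad for $p$.

\emph{Step 3. Equidistribution modulo $p^2$.} Condition on $\sigma_0$ and on a sequence of $L$ atoms, none of them bad. Each atom determines the starting point of the next step. So the conditioning restricts $(s_1,\dots,s_L)$ to a product set, and $\gamma_1,\dots,\gamma_L$ are independent. The point $z_L$ and the class of $\gamma=\gamma_L\cdots\gamma_0$ modulo $M$ are fixed. By Lemma~\ref{lem:gap}, the law of $\gamma$ in $\cK_p$ is within $|\cK_p|^{1/2}p^{-L\kappa'}\le1/p$ of the uniform law in total variation.

Let $\Phi$ be right $\Gamma(Mp^2)$-invariant, with $|\Phi|\le1$ and $|\Phi(hy)-\Phi(y)|\le2\|h-1\|$. Let $\Phi^\natural(y)$ be the mean of $\Phi(y\gamma')$ over $\gamma'\in\Gamma(M)/\Gamma(Mp^2)$. The previous paragraph, together with \eqref{eq:onto} and \eqref{eq:shadow}, gives
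\begin{equation}\label{eq:fibre}
\mathbb E\,\Phi(\xi_L)=\mathbb E\,\Phi^\natural(\xi_L)+O(P^{-\kappa}).
\end{equation}

\emph{Step 4. Autocorrelations.} For $b$ modulo $p$ put $\Phi_b(y)=F(y\,u(Mb/p))\overline{F(y)}$. Let $\theta$ be a perfect square prime to $p$. By \eqref{eq:onto} there are elements $\gamma'\in\Gamma(M)$ with $\gamma'\equiv a(\theta)\Mod{p^2}$. For any of them we can write $a(\theta)^{-1}\gamma'=1+p^2Y+p^4Y'$, with $Y\in\mathfrak{so}(Q,\Z_p)$ and $Y'$ integral at $p$. By the degree bounds for conjugation,
\[
u(-M\theta b/p)\,\gamma'\,u(Mb/p)=a(\theta)\,u(-Mb/p)\,(1+p^2Y+p^4Y')\,u(Mb/p)
\]
is integral at $p$. The left side is also integral at the other primes and congruent to $1$ modulo $M$. Therefore $\Phi_b(y\gamma')=\Phi_{\theta b}(y)$. The case $\theta=1$ shows that $\Phi_b$ is $\Gamma(Mp^2)$-invariant, and the general case gives $\Phi_b^\natural=\Phi_{\theta b}^\natural$.

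Write $F(gu(\sigma))=\sum_mF_me(-m\sigma/M)$, so that $F_l$ is the integral to be estimated. By \eqref{eq:fibre} there are bounded numbers $c_1,c_2$ such that, for $p\nmid b$,
\[
\sum_m|F_m|^2e\Big(-\frac{mb}p\Big)=\mathbb E\,\Phi_b(\xi_L)=c_1+c_2\Big(\frac bp\Big)+O(P^{-\kappa}).
\]
Multiply by $e(lb/p)$ and average over all $b$ modulo $p$. The term $b=0$ is $O(1/p)$. Since $p\nmid l$, the bound for the Gauss sum gives
\[
|F_l|^2\le\sum_{m\equiv l\Mod p}|F_m|^2\ll p^{-1/2}+P^{-\kappa}.
\]
This proves Proposition~\ref{prop:orbit}. \qed

\subsection{The cusp}

For $k=2$ we need a sharper form of Lemma~\ref{lem:regular}(1).

\begin{lemma}\label{lem:cusp}
Let $k=2$ and $R\ge1$. Suppose that $g=a(X)b_Ru(0,\bx)$ is $1$-generic and that $\cZ(x_1,X,R)\ge1$. For $0<\beta<\frac12$,
\[
\int_0^1\#\{v\in\Z^5\setminus\{0\}:\|gu(\sigma)v\|\le\beta\}\,d\sigma\ll X^\ep(\beta^2+R^{-1/2}).
\]
\end{lemma}

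\begin{proof}
A vector that is counted has $Q(v)=0$ and $C\ne0$, and we may take $C>0$. Put $e_i=w_i-Cx_i$ and $|(C,w_1)|=\max(|C|/X,R|e_1|)$. Then
\[
|(C,w_1)|\le\beta,\qquad|e_2|\le\beta R,\qquad|(\nu-C\sigma)^2+e_1e_2|\le\beta C/X.
\]
The last inequality holds on a set of real $\sigma$ of measure $\ll\beta X^{-1}(|e_1e_2|+\beta C/X)^{-1/2}$. We must sum this over $C$, $w_1$, $w_2$ and $\nu$ modulo $C$.

By \eqref{eq:roots} the number of $\nu$ is $\ll X^\ep\sum\ell$, where the sum is over $\ell$ with $\ell^2\mid\gcd(C,w_1w_2)$. For fixed $C,w_1,\ell$, the variable $w_2$ runs over multiples of $\ell^2/\gcd(\ell^2,w_1)$. Also $\gcd(\ell^2,w_1)\le\ell\sq(\gcd(C,w_1))$. We bound the sum over $w_2$ by an integral plus twice the maximum of the summand. The total is
\begin{equation}\label{eq:two}
\ll X^\ep\sum_{\substack{C>0\\|(C,w_1)|\le\beta}}\Big(\frac{\beta^{3/2}R}X\cdot\frac{\sq(\gcd(C,w_1))}{|(C,w_1)|^{1/2}}+\frac{\sq(C)}{(CX)^{1/2}}\Big).
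\end{equation}

By \eqref{eq:count} there are $O(hX/R)$ nonzero pairs with $|(C,w_1)|\le h$, for $h\le2$. So the sum of $\sq(\gcd(C,w_1))$ over those with $C>0$ is $\ll\sum_{\ell\le2X}\ell\cdot hX/(\ell^2R)\ll hX^{1+\ep}/R$. Hence the first part of \eqref{eq:two} is $O(X^\ep\beta^2)$.

For the second part, let $Y\le X$ and $E\ge1$. Let $S$ count the pairs $(\ell,b)$ of positive integers with $E\le\ell<2E$ and $\ell^2b\le Y$, such that $\ell^2bx_1$ is within $1/R$ of an integer. The divisor bound gives $S\ll X^{1+\ep}/R$. Two different pairs with the same $b$ give a nonzero integer $(\ell-\ell')(\ell+\ell')b$ of size at most $X$, whose product with $x_1$ is within $2/R$ of an integer. There are $O(X/R)$ such integers, and each arises $O(X^\ep)$ times. Cauchy's inequality in $b$ therefore gives $S^2\ll YE^{-2}X^{1+\ep}/R$. Summing $ES$ over dyadic $E$, we see that the sum of $\sq(C)$ over the terms of \eqref{eq:two} with $C\le Y$ is $O(X^\ep(YX/R)^{1/2})$. Hence the second part is $O(X^\ep R^{-1/2})$.
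\end{proof}

\subsection{Proof of Theorem~\ref{thm:Weyl}}

Put $E=Z^\eta$. We may assume that $Z$ is large and, after doubling $M$ and $l$, that $M$ is even. Let $g=a(X)b_Ru(0,\bx)$. It sends $(0,0,\bw,C')$ to $(0,0,b_R\bw,X(C'-2\langle\bw,\bx\rangle))$. By (i), (ii) and $Z\le X$, it is $(Z/2N)$-generic.

Let $\phi(s)=\max(0,1-|s|)$, and define
\[
\varphi(v)=V(C,\bw)\,\phi(\nu/C),\qquad F(y)=\sum_{v\in\Z^d,\ Q(v)=D}\chi(v)\varphi(yv).
\]
The function $\varphi$ is $O(E)$-Lipschitz, and on the quadric it is supported in a ball of radius $O(E^2)$. If $\mathcal S$ denotes the sum in \eqref{eq:Weyl}, then unfolding gives
\begin{equation}\label{eq:unfold}
\int_0^MF(gu(\sigma))\,e\Big(\frac{l\sigma}M\Big)d\sigma=\frac1X\,\widehat\phi\Big(\frac l{MX}\Big)\,\mathcal S,\qquad\widehat\phi\Big(\frac l{MX}\Big)\asymp1.
\end{equation}

We now bound $F$. Inner products of integer vectors lie in $\frac12\Z$, so they vanish as soon as they are small.

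Let $k\le1$. We claim that $F\ll E^{O(1)}$. Counting lattice points proves this unless $\lambda_1(y)E^2$ is small. In that case the shortest vector $v_1$ is isotropic and orthogonal to every contributing $v$. Since $Q$ has no isotropic plane, $\lambda_2(y)\gg1$. So the contributing vectors lie on $O(E^{O(1)})$ lines $v+\Z v_1$ contained in the quadric. On each line, (iii) and partial summation bound the sum by $O(ME^3)$. This proves the claim.

Let $k=2$. The orthogonal complement of an isotropic plane is positive semidefinite, whereas $D<0$. So $F(y)\ne0$ implies $\lambda_2(y)\gg E^{-2}$, and hence $F(y)\ll E^{O(1)}/\lambda_1(y)$. When $\lambda_1(y)\le\beta$ this gives
\[
F(y)\ll E^{O(1)}\beta^{-1}\#\{v\in\Z^5\setminus\{0\}:\|yv\|\le\beta\}.
\]

For $0<\beta<\frac12$ let $F_1(y)=F(y)\min\big(1,\max(0,2\lambda_1(y)/\beta-1)\big)$. After division by $O((E/\beta)^{O(1)})$, this function satisfies the hypotheses of Proposition~\ref{prop:orbit}. The difference $F-F_1$ is supported where $\lambda_1\le\beta$. We estimate its integral by Lemma~\ref{lem:regular}(1) when $k\le1$, and by Lemma~\ref{lem:cusp} with $R\ge Z$ when $k=2$. Then \eqref{eq:unfold} yields
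\[
\mathcal S\ll X^{1+\ep}E^{O(1)}\big(\beta^{-O(1)}Z^{-\eta_1}+\beta^{\kappa_0}+\beta^{-1}Z^{-1/2}\big).
\]
Take $\beta=Z^{-\eta_2}$ with a small absolute constant $\eta_2>0$, and then take $\eta$ small in terms of $\eta_1$ and $\eta_2$. This proves Theorem~\ref{thm:Weyl}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
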